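\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{On constant scalar curvature hypersurfaces with arbitrary genus and number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct properly embedded hypersurfaces of $\R^{n+1}$, $n\geq3$, with constant positive scalar curvature, any number $m\geq3$ of ends and, if $m\geq4$, any genus. The same holds for every higher order mean curvature $H_k$ with $2\leq k\leq n-1$.
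\end{abstract}

\section{Introduction}

In 1990, Kapouleas \cite{kap} constructed complete embedded constant mean curvature surfaces of $\R^3$ with many ends and handles, by joining round spheres and pieces of Delaunay surfaces along a graph. Mazzeo and Pacard \cite{mp} gave another construction of surfaces with Delaunay ends, and Breiner and Kapouleas \cite{bk} treated constant mean curvature hypersurfaces in all dimensions.

The higher order mean curvatures of a hypersurface of $\R^{n+1}$ with unit normal $\nu$ and shape operator $A=d\nu$ are $H_k=\sigma_k(A)/\binom nk$. In particular, the scalar curvature is $n(n-1)H_2$. For $k\geq2$ the equation
\begin{equation}\label{eq:main}
H_k=1
\end{equation}
is fully nonlinear, and much less is known about its complete solutions. We recall the following results.

\begin{itemize}
\item[(i)] A compact embedded solution is a round sphere (Ros \cite{ros}).
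\item[(ii)] For $k=2$, a complete solution with nonnegative sectional curvature is a sphere or a generalized cylinder (Cheng and Yau \cite{cy}).
\item[(iii)] The rotational solutions were classified by Leite \cite{leite} for $k=2$ and by Palmas \cite{palmas} in general. For $k\leq n-1$ they include a family $D_\tau$, $0<\tau\leq\tau_*$, of embedded periodic hypersurfaces, which goes from a chain of tangent unit spheres ($\tau\to0$) to a cylinder ($\tau=\tau_*$). We call them Delaunay hypersurfaces. The parameter $\tau$ is defined in \eqref{eq:tau} below.
\item[(iv)] Height estimates and flux formulas, the basic tools in the study of embedded constant mean curvature ends \cite{kks}, hold for \eqref{eq:main} (Rosenberg \cite{rosenberg}).
\end{itemize}

However, as far as we know, no complete solution with three or more ends has been found for any $k\geq2$. This leaves open the following problem.

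\begin{question}
Are there properly embedded hypersurfaces of $\R^{n+1}$ with constant positive scalar curvature, or constant $H_k>0$, having more than two ends? Can they have arbitrary genus?
\end{question}

We answer both questions affirmatively. Denote by $M_{g,m}$ the connected sum of $\Sp^n$ and $g$ copies of $\Sp^1\times\Sp^{n-1}$, with $m$ points removed. A \emph{Delaunay end} with direction $a\in\Sp^n$ and parameter $\tau$ is a normal graph over a half of a copy of $D_\tau$ going to infinity in the direction $a$, of a function which decays exponentially in $C^2$.

A \emph{network} is a finite connected graph $\Gamma$ embedded in $\R^{n+1}$, whose edges are segments or rays, with at least one ray. Its genus is its first Betti number. Each segment gives two oriented edges $e$ and $\bar e$, and each ray gives one, pointing to infinity. Let $a_e$ be the unit direction of $e$, and let $E_v$ be the set of oriented edges starting at the vertex $v$. We say that $\Gamma$ is \emph{balanced} by the weights $w_e=w_{\bar e}>0$ if
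\begin{equation}\label{eq:balance}
\sum_{e\in E_v}w_ea_e=0\quad\mbox{for every vertex } v.
\end{equation}
We say that $\Gamma$ is \emph{nondegenerate} if the only real solution $w_e=w_{\bar e}$ of \eqref{eq:balance} which vanishes on all rays is zero.

\begin{theorem}\label{thm:1}
Let $2\leq k\leq n-1$, and let $\Gamma$ be a nondegenerate network of genus $g$ with $m$ rays, balanced by the weights $w_e$. For every sufficiently small $\varepsilon>0$ there is a smooth proper immersion of $M_{g,m}$ in $\R^{n+1}$ with $H_k=1$ such that
\begin{itemize}
\item[(i)] to each ray $e$ corresponds a Delaunay end with direction $a_e$ and parameter $\varepsilon w_e$;
\item[(ii)] the immersion is an embedding if the rays have distinct directions and any two edges at a common vertex make an angle greater than $\pi/3$.
\end{itemize}
\end{theorem}

Choosing suitable networks, we obtain

\begin{theorem}\label{thm:2}
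Let $2\leq k\leq n-1$.
\begin{itemize}
\item[(i)] For all $g\geq0$ and $m\geq3$ there is a proper immersion of $M_{g,m}$ in $\R^{n+1}$ with $H_k=1$ and Delaunay ends. If $m\geq4$ or $g=0$, it can be chosen to be an embedding.
\item[(ii)] Distinct unit vectors $a_1,\dots,a_m$ are the directions of the ends of a connected properly immersed hypersurface with $H_k=1$ and $m$ ends, all Delaunay, if and only if $\sum w_ja_j=0$ for some $w_1,\dots,w_m>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The range of $k$ is the largest possible, since there are no Delaunay hypersurfaces for $k=n$. It includes constant scalar curvature in $\R^4$. For $m=3$ and $g\geq1$ we do not claim embeddedness. In the intrinsic setting of the $\sigma_k$-Yamabe equation, metrics with Delaunay type ends were constructed for $2k<n$ by Mazzieri and Segatti \cite{ms}.
\end{remark}

\begin{remark}
The use of balanced graphs is due to Kapouleas \cite{kap}. The separation of low and high spherical modes, and the use of translations of the ends as extra unknowns, follow \cite{mp}. The difficulty for $k\geq2$ is that, as $\tau\to0$, a neck of $D_\tau$ degenerates at the two scales $\tau^{1/n}$ and $\tau^{1/(n-k)}$, and the leading coefficients of the linearized operator are unbounded. We blow up the profile system at the axis (see \cite{dum} for this technique, and \cite{ags} for its use with constant mean curvature profiles), which makes all coefficients bounded. We then take as weight the solution of an ordinary differential equation placed between the low and the high modes. This gives estimates which are uniform in $\tau$, with no matching of asymptotic expansions.
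\end{remark}

\section{Proof of Theorem \ref{thm:1}}

Let $\cT$ be the Newton tensor $\partial\sigma_k/\partial A$ divided by $\binom{n-1}{k-1}$. We use the following formulas of Reilly \cite{reilly}. On any hypersurface $X$,
\begin{equation}\label{eq:reilly}
\dv(\cT\nabla X)=-nH_k\nu,
\end{equation}
and the derivative of $H_k$ under the variation $u\nu$ is
\begin{equation}\label{eq:J}
Ju=-\frac kn\left(\dv(\cT\nabla u)+\tr(\cT A^2)u\right).
\end{equation}
On the unit sphere this operator is $J_0=-\frac kn(\Delta+n)$.

Fix a unit vector $a$, and let $\theta$ range over the unit sphere $\Sp^{n-1}$ of $a^\perp$. We write a rotational hypersurface and its normal as
\[
X=r(t)\theta+z(t)a,\qquad \nu=s(t)\theta+c(t)a,\qquad s^2+c^2=1,\quad s>0,
\]
where $r'=-cr$ and $z'=sr$. The induced metric is $r^2(dt^2+d\theta^2)$. The principal curvatures are $\lambda_1$, along the profile, and $\lambda_2=s/r$, with multiplicity $n-1$. We blow up the singular set $r=s=0$ by introducing the variable
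\[
x=r/s=1/\lambda_2.
\]
Since $nH_k=(n-k)\lambda_2^k+k\lambda_1\lambda_2^{k-1}$, equation \eqref{eq:main} says that $\lambda_1/\lambda_2$ equals
\[
\kappa(x)=1-\frac nk(1-x^k).
\]
From $\nu'=\lambda_1X'$ we obtain the polynomial system
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
x'&=-(1-\kappa)cx\\
s'&=-\kappa cs\\
c'&=\kappa s^2,
\end{aligned}\right.
\end{equation}
which has the first integral
\begin{equation}\label{eq:tau}
\tau=r^{n-k}s^k-r^n=s^nG(x),\qquad G(x)=x^{n-k}(1-x^k).
\end{equation}
Let $\tau_*$ be the maximum of $G$ on $[0,1]$. For $0<\tau\leq\tau_*$, the hypersurface $D_\tau$ is given by the solution with $c(0)=z(0)=0$ and with $x(0)$ the largest root of $G=\tau$ in $(0,1)$. In what follows, $C$ denotes positive constants which do not depend on $\tau$.

\begin{proposition}\label{prop:delaunay}
For $0<\tau<\tau_*$, the functions $x,s,c$ are periodic, with period $2T$. The hypersurface $D_\tau$ is symmetric with respect to the hyperplane of each parallel $t\in T\mathbb Z$. Moreover,
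\begin{itemize}
\item[(i)] $\tau\leq r\leq x\leq1$ and $r(t)\geq r(0)e^{-|t|}$;
\item[(ii)] each derivative of positive order of $x$, $c$, $\log r$ and $\log s$ is bounded independently of $\tau$;
\item[(iii)] as $\tau\to0$ we have $T\to\infty$, and on each compact interval $X$ differs by $O(\tau)$, with all derivatives, from the unit sphere $\sech t\;\theta+\tanh t\;a$;
\item[(iv)] for each large $t_1$, if $\tau$ is small enough, the profile has length at most $Ce^{-t_1}$ on $[t_1,2T-t_1]$. In particular, $z(2T)\to2$ as $\tau\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $G$ vanishes at $0$ and $1$, and has a single critical point between them, where $\kappa=0$. Thus \eqref{eq:tau} defines a closed curve in $\{0<x<1,\ s>0\}$ containing no singular point of \eqref{eq:system}. This curve meets $c=0$ twice, and the system is invariant under $(t,c)\mapsto(-t,-c)$. This gives the periodicity and the symmetry, with $c>0$ on $(0,T)$.

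Item (i) follows from $r\geq r^{n-k}\geq\tau$ and $|r'|\leq r$. Item (ii) holds because $x'$, $c'$, $s'$, $(\log r)'$ and $(\log s)'$ are polynomials in the bounded variables $x,s,c$. Since $G'(1)\neq0$, we have $x(0)=1-O(\tau)$. For $x(0)=1$ the solution is $x=1$, $s=\sech t$, $c=\tanh t$. Hence (iii) follows from the smooth dependence on initial conditions.

For (iv), note that $r\leq r(t_1)\leq 3e^{-t_1}$ on $[t_1,T]$. At a point of this interval where $c\leq1/2$, the value $x\leq2r$ is small. Then $\kappa\leq-1/(2k)$ and $c'\leq-3/(8k)$. These points therefore form a final subinterval of length at most $4k/3$. Before it, $r'\leq-r/2$. Hence the length $\int_{t_1}^Tr\,dt$ is at most $Ce^{-t_1}$. We conclude by symmetry and by (iii).
\end{proof}

For a function $\xi$ on the cylinder, let $|\xi|_{l,t}$ be its $C^{l,1/2}$ norm on $[t-1,t+1]\times\Sp^{n-1}$ in the metric $dt^2+d\theta^2$. Define
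\begin{equation}\label{eq:L}
\cL\xi=\xi''+b\xi'+q\,(\Delta_\theta+n-1)\xi,
\end{equation}
where
\[
q=\frac{n-k+(k-1)\kappa}{n-1},\qquad b=\frac{\rho'}{\rho},\qquad \rho=s^nx^{n-k-1}.
\]
The coefficients $b$ and $q$, and their derivatives, are bounded independently of $\tau$. Since $-(n-k)/k\leq\kappa\leq1$, we also have
\[
0<q_0:=\frac{n-k}{k(n-1)}\leq q\leq1.
\]

\begin{proposition}\label{prop:expansion}
There is $\epsilon_0>0$, independent of $\tau$, with the following property. Where $|\xi|_{2,t}\leq\epsilon_0r(t)$, the normal graph $X_\xi=X+s\xi\nu$ over $D_\tau$ is an immersion with positive definite Newton tensor, and
\begin{equation}\label{eq:expansion}
-\frac nk\,r x^k\left(H_k(X_\xi)-1\right)=\cL\xi+Q(\xi).
\end{equation}
Here $Q(0)=0$ and, for two such functions,
\begin{equation}\label{eq:Q}
|Q(\xi_1)-Q(\xi_2)|_{0,t}\leq \frac{C}{r(t)}\left(|\xi_1|_{2,t}+|\xi_2|_{2,t}\right)|\xi_1-\xi_2|_{2,t}.
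\end{equation}
If the bound on $\xi$ holds on an interval $I$, then $X_\xi$ is injective on $I\times\Sp^{n-1}$.
\end{proposition}

\begin{proof}
The eigenvalues of $\cT$ on $D_\tau$ are $x^{1-k}$, along the profile, and $qx^{1-k}$. Thus \eqref{eq:J} reads
\[
-\frac nk\,r^2x^{k-1}Ju=\frac{(r^{n-2}x^{1-k}u')'}{r^{n-2}x^{1-k}}+q\Delta_\theta u+V(t)u
\]
for some function $V$. Translations orthogonal to $a$ give $J(s\theta_i)=0$, and $\Delta_\theta\theta_i=-(n-1)\theta_i$. We use this to eliminate $V$. As $r^{n-2}x^{1-k}s^2=\rho$, the right hand side for $u=s\xi$ equals $s\cL\xi$. Since $r^2x^{k-1}/s=rx^k$, the linear part of \eqref{eq:expansion} is $\cL\xi$.

Put $\zeta=(I+uA)^{-1}\nabla u$. In an orthonormal frame of $D_\tau$, the first fundamental form of $X+u\nu$ is $(I+uA)^2+\nabla u\otimes\nabla u$, and the second is
\[
\frac{A+uA^2-\nabla^2u+\nabla u\otimes A\zeta+A\zeta\otimes\nabla u+u\nabla_\zeta A}{\sqrt{1+|\zeta|^2}}.
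\]
Let $j=(\xi,D\xi,D^2\xi)/r$, where $D$ is the covariant derivative of the cylinder. By Proposition \ref{prop:delaunay}(ii), the components of $xA=\mathrm{diag}(\kappa,1,\dots,1)$ and of $rx\nabla A$ are uniformly bounded, together with their $D$-derivatives. For $u=s\xi$, the quantities
\[
uA,\qquad u/r,\qquad \nabla u,\qquad x\nabla^2u
\]
are linear in $j$, with coefficients bounded in the same way. For the last one we use $xs=r$.

It follows that, if $A_\xi$ is the shape operator of $X_\xi$, then $xA_\xi$ is a smooth function of $t$ and $j$ for small $j$, with bounds independent of $\tau$. The left hand side of \eqref{eq:expansion} is a constant multiple of $r\left(\sigma_k(xA_\xi)-\sigma_k(xA)\right)$. Taylor's formula in $j$ gives \eqref{eq:Q}. The Newton tensor stays positive because $x^{k-1}\cT\geq q_0I$ at $j=0$.

Finally, $X_\xi=(r+s^2\xi)\theta+(z+sc\xi)a$. For small $\epsilon_0$ we have $r+s^2\xi>0$ and $\partial_t(z+sc\xi)=sr(1+O(\epsilon_0))>0$. Hence $X_\xi$ determines first $\theta$ and then $t$.
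\end{proof}

A \emph{leg} is the part of $D_\tau$ with $0\leq t\leq2t_*$, where $t_*=NT$ for an integer $N\geq1$, or the part with $t\geq0$, in which case we set $t_*=\infty$. A finite leg is symmetric about $t=t_*$.

On spherical harmonics of degree $0$ and $1$, the operator $\Delta_\theta+n-1$ has the eigenvalues $n-1$ and $0$. All its other eigenvalues are at most $-(n+1)$. The number $n$ separates the absolute values of the two groups, and we use it to define a weight.

\begin{proposition}\label{prop:weight}
There are $\delta,\gamma\in(0,1)$, independent of $\tau$ and $t_*$, and on each leg a positive solution of
\begin{equation}\label{eq:phi}
\varphi''+b\varphi'=nq\varphi,\qquad\varphi(0)=1,
\end{equation}
symmetric about $t_*$ if $t_*<\infty$, such that
\begin{itemize}
\item[(i)] $0\leq-\varphi'/\varphi\leq C$ and $\varphi(t)\leq Ce^{-\delta t}$ for $0\leq t<t_*$;
\item[(ii)] for each $t_2$, if $\tau$ is small enough, then $\varphi(t)\geq C^{-1}e^{-\gamma t}$ on $[0,t_2]$, with $C$ independent of $t_2$.
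\end{itemize}
\end{proposition}

\begin{proof}
In terms of $P=-\varphi'/\varphi$, the equation is
\[
P'=P^2-bP-nq.
\]
If $t_*<\infty$, we solve it backwards from $P(t_*)=0$. There are constants $P_1>0$ and $0<\delta<\min\{1,nq_0/2\}$ such that the right hand side is positive for $P\geq P_1$, and is at most $-nq_0/2$ for $0\leq P\leq\delta$. Hence $0\leq P\leq P_1$ on $[0,t_*]$, and $P\geq\delta$ on $[0,t_*-1]$. For $t_*=\infty$ we take a limit of these solutions as $N\to\infty$. This proves (i).

Choose $\gamma\in(0,1)$ with $\gamma^2+n\gamma>n$. Then choose $t_1,\mu>0$ with $\gamma^2+n\gamma\tanh t_1-n\geq2\mu$. As $\tau\to0$, we have $b\to-n\tanh t$ and $q\to1$ on compact intervals, and $t_*\to\infty$. So for small $\tau$, on $[t_1,t_2+P_1/\mu]$ the inequality $P\geq\gamma$ implies $P'\geq\mu$. If $P\geq\gamma$ at a point of $[t_1,t_2]$, then $P$ would later exceed $P_1$. Thus $P<\gamma$ on $[t_1,t_2]$, and (ii) holds with $C=e^{P_1t_1}$.
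\end{proof}

\begin{proposition}\label{prop:leg}
Let $0\leq t_1<t_*-2$, and let $I=[t_1,2t_*-t_1]$, or $I=[t_1,\infty)$ if $t_*=\infty$. Suppose that $|f|_{0,t}\leq\varphi(t)$ for all $t\in I$ at distance at least $1$ from $\partial I$. Then $\cL\xi=f$ has a solution on $I\times\Sp^{n-1}$, depending linearly on $f$, such that
\[
|\xi|_{2,t}\leq C\varphi(t)
\]
for all $t\in I$ at distance at least $2$ from $\partial I$. The constant depends only on $n$ and $k$.
\end{proposition}

\begin{proof}
The operator $\cL$ is uniformly elliptic and $\varphi'/\varphi$ is bounded. By the interior Schauder estimates, it suffices to find a solution with $\|\xi(t,\cdot)\|_{L^2}\leq C\varphi(t)$. We decompose $f$ into three parts, according to the degree of the spherical harmonics.

\emph{Degrees $0$ and $1$.} The formula
\[
Kf(t)=\int_t^{t_*}\frac1{\rho(\sigma)}\int_\sigma^{t_*}\rho(y)f(y)\,dy\,d\sigma
\]
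gives a solution of $\xi''+b\xi'=f$, and $K$ preserves positivity. By \eqref{eq:phi} we have $(\rho\varphi')'=n\rho q\varphi$. Since $\varphi'\leq0$ on $[0,t_*)$, we get $\int_\sigma^{t_*}n\rho q\varphi\leq-\rho(\sigma)\varphi'(\sigma)$ for $\sigma<t_*$. Therefore
\begin{equation}\label{eq:K}
K(q\varphi)\leq\varphi/n.
\end{equation}
This also shows that the integrals converge if $t_*=\infty$. On a finite leg, \eqref{eq:K} holds for $t>t_*$ by symmetry. In degree $1$ we take $\xi=Kf$. In degree $0$ we solve
\[
\xi=Kf-(n-1)K(q\xi).
\]
By \eqref{eq:K}, the operator $\xi\mapsto(n-1)K(q\xi)$ has norm at most $(n-1)/n$ for the norm $\sup|\xi|/\varphi$. So there is a solution, and in both cases $|\xi|\leq C\varphi$.

\emph{Degrees at least $2$.} On a compact interval, the Dirichlet problem with zero boundary values has a unique solution in this class, because the form
\[
\int\rho\left(\xi'^2+q|\nabla_\theta\xi|^2-(n-1)q\xi^2\right)
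\]
is coercive there. Where $Y(t)=\|\xi(t,\cdot)\|_{L^2}$ is positive, the Cauchy--Schwarz inequality gives $YY''\geq\langle\xi,\xi''\rangle_{L^2}$. Hence
\[
Y''+bY'\geq(n+1)qY-\|f(t,\cdot)\|_{L^2}.
\]
At a positive maximum of $Y/\varphi$, equation \eqref{eq:phi} gives $Y''+bY'\leq nqY$. At that point $qY\leq\|f(t,\cdot)\|_{L^2}\leq C\varphi$. Thus $Y\leq C\varphi$ everywhere.

If $t_*=\infty$, we solve on $[t_1,t_2]$ and let $t_2\to\infty$. The same differential inequality, with $f=0$, shows that the solutions for $t_2<t_3$ differ on $[t_1,t_2]$ by at most $C\varphi(t_2)$ in $L^2(\Sp^{n-1})$. Hence they converge.
\end{proof}

We now build the approximate solution. The parameters are a positive integer $N_e=N_{\bar e}$ and a vector $F_e=-F_{\bar e}$ for each segment of $\Gamma$. The family $F=(F_e)$ ranges over a small closed ball $U$ centered at $F^0=(w_ea_e)$. For a ray we fix $F_e=w_ea_e$ and $N_e=\infty$. Put $\hat a_e=F_e/|F_e|$. To $e$ we associate the leg $X_e$ with direction $\hat a_e$, parameter $\tau_e=\varepsilon|F_e|$ and $t_*=N_eT$. For a segment, let $z_e=z(2t_*)$ be the height of the leg. By symmetry and Proposition \ref{prop:delaunay}(iv),
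\begin{equation}\label{eq:reverse}
X_{\bar e}(2t_*-t,\theta)=X_e(t,\theta)-z_e\hat a_e,\qquad \lim_{\varepsilon\to0}z_e=2N_e.
\end{equation}

For each vertex $v$ take a copy $S_v$ of the unit sphere. For $e\in E_v$ we use on $S_v$ the coordinates $(t,\theta)\mapsto\sech t\;\theta+\tanh t\;\hat a_e$. Fix $t_0$ large and $U$ small, so that the closed caps $\{t\geq t_0-1\}$ around the points $\hat a_e$, $e\in E_v$, are disjoint for all $F\in U$. We may also fix a smooth function $\eta_v\geq0$ on $S_v$, not identically zero, whose support misses these caps for all $F\in U$.

Remove the caps $\{t>t_0\}$, and attach for each edge the cylinder $t_0\leq t\leq2t_*-t_0$ (or $t\geq t_0$ for a ray), using the coordinates $(t,\theta)$. The result is a manifold $M$ diffeomorphic to $M_{g,m}$. Let $M_v$ be the union of what remains of $S_v$ with the half cylinders $t_0\leq t\leq t_*$, $e\in E_v$. When we describe a subset of $M$ or a cutoff function in terms of $t$, we do so in each $M_v$. The set $\{t\leq t_0+3\}$, including the spherical parts, is the \emph{core} $M^0$. The part $\{t\geq t_0+1\}$ of a cylinder is its \emph{exact part}.

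Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Let $\chi_e=\chi(t-t_0)$ on the half cylinder of $e$, extended by zero to $M_v$. Define $X^v:M_v\to\R^{n+1}$ as the inclusion on the spherical part, and by
\[
X^v=(1-\chi_e)(\sech t\;\theta+\tanh t\;\hat a_e)+\chi_eX_e
\]
on the half cylinders. Let $\nu$ be its unit normal. Given a function $u$ on $M$ and a vector $p_e\in\R^{n+1}$ for each oriented edge, set
\[
X^v_{u,p}=X^v+u\nu+\sum_{e\in E_v}\chi_ep_e.
\]
If $e$ goes from $v$ to $v'$, the same formulas extend past the middle parallel, and there \eqref{eq:reverse} gives
\begin{equation}\label{eq:d}
X^v_{u,p}-X^{v'}_{u,p}=d_e:=z_e\hat a_e+p_e-p_{\bar e}.
\end{equation}
This is a constant, so $\Phi(u,p)=H_k(X^v_{u,p})-1$ is a well defined function on $M$. We use the norms
\begin{align*}
\|u\|_2&=\|u\|_{C^{2,1/2}(M^0)}+\sup\varphi(t)^{-1}|u/s|_{2,t},\\
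\|f\|_0&=\|f\|_{C^{0,1/2}(M^0)}+\sup\varphi(t)^{-1}|rx^kf|_{0,t},
\end{align*}
where the suprema are over all half cylinders and all $t\geq t_0+2$. We will first solve
\begin{equation}\label{eq:modulo}
\Phi(u,p)=\sum_v\eta_v\langle\beta_v,\nu\rangle,
\end{equation}
with additional unknowns $\beta_v\in\R^{n+1}$. Write $\|(u,p,\beta)\|=\|u\|_2+|p|+|\beta|$. From now on, the constants are independent of $\varepsilon$, of $F\in U$ and of the $N_e$.

\begin{proposition}\label{prop:inverse}
For small $\varepsilon$, the operator
\[
\mathcal A(u,p,\beta)=D\Phi(0)(u,p)-\sum_v\eta_v\langle\beta_v,\nu\rangle
\]
has a right inverse $\mathcal R$ with $\|\mathcal Rf\|\leq C\|f\|_0$.
\end{proposition}

\begin{proof}
We have $D\Phi(0)(u,p)=Ju+\sum_eB_ep_e$. The function $B_ep_e$ is supported in $\{t_0\leq t\leq t_0+1\}$, because $p_e$ only translates the exact part. By Proposition \ref{prop:delaunay}(iii), as $\varepsilon\to0$ the coefficients of $J$ converge smoothly to those of $J_0$ on each set where $t$ is bounded. Also $B_ep_e\to J_0(\chi_e\langle p_e,\nu\rangle)$, since tangential variations do not change $H_k$ on the sphere.

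Let $\|f\|_0\leq1$. On the exact part of each cylinder, solve $\cL\xi=-\frac nkrx^kf$ by Proposition \ref{prop:leg}, and put $u_1=\chi(t-t_0-2)s\xi$. Then $\|u_1\|_2\leq C$. By \eqref{eq:expansion}, the function $f_1=f-Ju_1$ is supported in $M^0$, and $\|f_1\|_0\leq C$.

Extend $f_1$ by zero to each sphere $S_v$. The kernel of $J_0$ consists of the linear functions, and the matrix $\int_{S_v}\eta_v\,\nu\otimes\nu$ is positive definite. So there are a unique $\beta_v$ and a unique $\psi$ orthogonal to the kernel such that
\[
J_0\psi=f_1+\eta_v\langle\beta_v,\nu\rangle,\qquad |\beta_v|+\|\psi\|_{C^{2,1/2}(S_v)}\leq C.
\]
For $e\in E_v$ let $p_e=\psi(\hat a_e)\hat a_e+\nabla\psi(\hat a_e)$. On $S_v$ put
\[
\psi_1=\psi-\sum_{e\in E_v}\chi_e\langle p_e,\nu\rangle.
\]
In each cap $\{t>t_0+3\}$ we have $J_0\psi_1=0$, and $\psi_1$ vanishes together with its gradient at the center. By elliptic estimates and Taylor's formula, $|\psi_1|_{2,t}\leq Ce^{-2t}$, that is,
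\[
|\psi_1/\sech t|_{2,t}\leq Ce^{-t}.
\]

For large $R$, let $u_2=(1-\chi(t-R))\psi_1$, regarded as a function on $M$. If $\varepsilon$ is small depending on $R$, Proposition \ref{prop:weight}(ii) gives $\|u_2\|_2\leq C$ and
\[
\|\mathcal A(u_1+u_2,p,\beta)-f\|_0\leq Ce^{-(1-\gamma)R}+o(1).
\]
The first term comes from the cutoff at $t=R$, and its constant does not depend on $R$. The second comes from replacing $J$ and $B_e$ by their limits on $\{t\leq R+1\}$. For fixed $R$ it tends to zero with $\varepsilon$, uniformly in $f$.

Choose first $R$ and then $\varepsilon$ so that the sum is at most $1/2$. The map $f\mapsto(u_1+u_2,p,\beta)$ is linear and uniformly bounded, so a Neumann series gives $\mathcal R$.
\end{proof}

\begin{proposition}\label{prop:solution}
For small $\varepsilon$ and every $F\in U$, equation \eqref{eq:modulo} has a smooth solution with $\|(u,p,\beta)\|\leq C\varepsilon$. For fixed $\varepsilon$ and $N_e$, it depends continuously on $F$. On the exact parts, $\xi=u/s$ satisfies
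\begin{equation}\label{eq:xi}
|\xi|_{2,t}\leq C\varepsilon e^{-\delta t}\leq\epsilon_0r(t),\qquad t\leq t_*.
\end{equation}
\end{proposition}

\begin{proof}
The function $\Phi(0)$ is supported in $\{t_0\leq t\leq t_0+1\}$, and $\|\Phi(0)\|_0\leq C\varepsilon$ by Proposition \ref{prop:delaunay}(iii). Since $\tau_e$ is comparable to $\varepsilon$, Proposition \ref{prop:delaunay}(i) gives
\[
\frac{\varepsilon}{r(t)}\leq C\min\{1,\varepsilon e^t\}\leq C(\varepsilon e^t)^\delta.
\]
Together with Proposition \ref{prop:weight}(i), this yields
\begin{equation}\label{eq:gain}
\frac{\varphi(t)}{r(t)}\leq\frac{Ce^{-\delta t}}{r(t)}\leq C\varepsilon^{\delta-1},\qquad t\leq t_*.
\end{equation}

Let $\mathcal Q=\Phi-\Phi(0)-D\Phi(0)$, and consider the ball $\|(u,p,\beta)\|\leq\varepsilon^{1-\delta/2}$. In this ball $|\xi|_{2,t}/r(t)\leq C\varepsilon^{\delta/2}$ by \eqref{eq:gain}, so Proposition \ref{prop:expansion} applies on the exact parts. On the core, the maps $X^v$ have uniformly bounded geometry, and $\mathcal Q$ satisfies the usual quadratic estimate. With \eqref{eq:Q}, we find that $\mathcal Q$ has Lipschitz constant at most $C\varepsilon^{\delta/2}$ in the ball. Therefore
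\[
(u,p,\beta)\mapsto-\mathcal R\left(\Phi(0)+\mathcal Q(u,p)\right)
\]
is a contraction of the ball for small $\varepsilon$. Its fixed point solves \eqref{eq:modulo} and has norm at most $C\varepsilon$. This and \eqref{eq:gain} give \eqref{eq:xi}. The Newton tensor is positive definite, so the equation is elliptic and the $C^{2,1/2}$ solution is smooth.

For the continuity, fix $\varepsilon$ and the $N_e$, and let $F$ vary near a given value. The legs of the rays do not change, and the finitely many compact legs vary smoothly. Identify the spheres by a smooth family of diffeomorphisms which are rotations on the caps. Extend these to the compact cylinders by the same rotations and a reparametrization of $t$ near the middle. After this pullback, all the equations used above are posed on fixed spaces, and their coefficients depend smoothly on $F$. Hence the solution operators in Propositions \ref{prop:leg} and \ref{prop:inverse} are continuous in operator norm, and the norms for nearby $F$ are uniformly equivalent. The contraction thus depends continuously on $F$. Since $C\varepsilon\ll\varepsilon^{1-\delta/2}$, its fixed point lies in the balls of all nearby parameters, and so it is continuous too.
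\end{proof}

It remains to choose $F$ so that the $\beta_v$ vanish and the pieces $X^v_{u,p}$ fit together. For this we use the flux, as in \cite{kks,rosenberg}. Let $\Sigma$ be a closed $(n-1)$-dimensional submanifold of an oriented hypersurface $X$, with unit conormal $\mathbf m$. Define
\[
\cF(\Sigma)=\frac1{|\Sp^{n-1}|}\int_\Sigma\left(\cT\mathbf m+\langle X,\mathbf m\rangle\nu-\langle X,\nu\rangle\mathbf m\right).
\]
A translation of $X$ adds to this the integral over $\Sigma$ of a constant $(n-1)$-form, which is zero. For a constant vector $y$ we have $\dv(\langle y,\nu\rangle X^\top-\langle X,\nu\rangle y^\top)=n\langle y,\nu\rangle$. Together with \eqref{eq:reilly}, this gives, for every compact domain $\Omega$,
\begin{equation}\label{eq:stokes}
\cF(\partial\Omega)=-\frac n{|\Sp^{n-1}|}\int_\Omega(H_k-1)\nu.
\end{equation}
On a parallel of $D_\tau$, translated so that $X=r\theta$, we have $\mathbf m=-c\theta+sa$, and hence
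\begin{equation}\label{eq:fluxD}
\cF=r^{n-1}(x^{1-k}s-r)a=\tau a.
\end{equation}

For the solution of Proposition \ref{prop:solution}, let $\cF_e$ be the flux through a parallel of the exact part of the cylinder of $e$, in the direction of increasing $t$. By \eqref{eq:stokes} it does not depend on the parallel, and $\cF_{\bar e}=-\cF_e$.

\begin{proposition}\label{prop:flux}
We have $\cF_e=\varepsilon F_e$ for each ray, and $\cF_e=\varepsilon F_e+o(\varepsilon)$ for each segment, uniformly in $F\in U$. If $\varepsilon$ is small and $\sum_{e\in E_v}\cF_e=0$, then $\beta_v=0$.
\end{proposition}

\begin{proof}
Take the origin at the center of the parallel. By the proof of Proposition \ref{prop:expansion}, when we pass from $X$ to $X_\xi$, the quantities $x^{k-1}\cT$, $\mathbf m$, $\nu$, $X/r$, and the area element divided by $r^{n-1}$, change by $O(|\xi|_{2,t}/r)$. Since $r^{n-2}x^{1-k}=r^{n-k-1}s^{k-1}\leq1$, we obtain from \eqref{eq:fluxD} and \eqref{eq:xi} that
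\[
|\cF_e-\varepsilon F_e|\leq Cr^{n-2}(x^{1-k}+r)|\xi|_{2,t}\leq C\varepsilon e^{-\delta t}.
\]
Letting $t\to t_*$ proves the first two claims, because $t_*\geq T\to\infty$.

Now apply \eqref{eq:stokes} to $M_v$, with the rays truncated. By \eqref{eq:modulo}, the hypothesis gives $\int\eta_v\langle\beta_v,\nu\rangle\tilde\nu=0$, where $\tilde\nu$ and the volume element are those of $X^v_{u,p}$. The matrix $\int\eta_v\,\tilde\nu\otimes\nu$ differs by $O(\varepsilon)$ from a fixed positive definite matrix. Thus $\beta_v=0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:1}]
Let $\mathcal E$ be the Euclidean space of all families $F_e=-F_{\bar e}\in\R^{n+1}$ indexed by the oriented segments. Let $(\partial F)_v$ be the sum of the $F_e$ over the segments in $E_v$. As $\Gamma$ is connected, the image $\mathcal B$ of $\partial$ consists of the families of vectors indexed by the vertices whose sum is zero. Let $\Pi$ be the orthogonal projection of $\mathcal E$ onto $\mathcal Z=\ker\partial$. A family $(d_e)$ satisfies $\Pi(d_e)=0$ if and only if it lies in the image of $\partial^*$. This means that there are points $o_v$ with $d_e=o_{v'}-o_v$ whenever $e$ goes from $v$ to $v'$.

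Let $\ell_e$ be the length of the segment $e$. Define $\Theta:U\to\mathcal B\times\mathcal Z$ by
\[
\Theta(F)=\Big(\big(\textstyle\sum_{e\in E_v}F_e\big)_v,\ \Pi(\ell_e\hat a_e)\Big),
\]
where the sums include the rays. The first component lies in $\mathcal B$ because, by \eqref{eq:balance}, the vectors $w_ea_e$ of all the rays add up to zero. Clearly $\Theta(F^0)=0$.

We claim that $D\Theta(F^0)$ is an isomorphism. Let $\dot F$ be in its kernel, and let $\dot F_e^\perp$ be the component of $\dot F_e$ orthogonal to $a_e$. Then $\dot F\in\mathcal Z$ and $\Pi(\ell_e\dot F_e^\perp/w_e)=0$. Taking the inner product with $\dot F$ gives
\[
\sum_e\frac{\ell_e}{w_e}|\dot F^\perp_e|^2=0.
\]
Thus each $\dot F_e$ is a multiple of $a_e$, and the nondegeneracy of $\Gamma$ gives $\dot F=0$. Since $\dim\mathcal E=\dim\mathcal B+\dim\mathcal Z$, the claim follows. Shrink $U$ so that $F^0$ is the only zero of $\Theta$. By degree theory, every continuous map $U\to\mathcal B\times\mathcal Z$ which is uniformly close enough to $\Theta$ has a zero.

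For large $L$ let $N_e=\lceil L\ell_e/2\rceil$. With $d_e$ as in \eqref{eq:d}, set
\[
\Theta_{L,\varepsilon}(F)=\Big(\big(\varepsilon^{-1}\textstyle\sum_{e\in E_v}\cF_e\big)_v,\ \Pi(d_e/L)\Big).
\]
This map is continuous. Its first component lies in $\mathcal B$, because the fluxes of the segments cancel in pairs and those of the rays are exactly $\varepsilon w_ea_e$. By \eqref{eq:reverse} and Propositions \ref{prop:solution} and \ref{prop:flux},
\[
\limsup_{\varepsilon\to0}\ \sup_U|\Theta_{L,\varepsilon}-\Theta|\leq C/L.
\]
Hence, for fixed large $L$ and all small $\varepsilon$, the map $\Theta_{L,\varepsilon}$ has a zero $F\in U$. (If $\Gamma$ has no segments, both spaces are zero and there is nothing to choose.)

For this $F$, Proposition \ref{prop:flux} gives $\beta=0$, and there are points $o_v$ with $d_e=o_{v'}-o_v$. By \eqref{eq:d}, the maps $o_v+X^v_{u,p}$ define a smooth immersion of $M$ with $H_k=1$. By \eqref{eq:xi}, its ends are Delaunay ends with the stated directions and parameters. In particular it is proper. This proves (i).

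Now assume the hypotheses of (ii). After translations, we may suppose that one vertex $v$ of $\Gamma$ and the corresponding point $o_v$ are both at the origin. Consider any sequence $\varepsilon\to0$. Along a subsequence, $F$ and the points $o_v$ converge. The limit points are the vertices of a graph $\Gamma'$ whose segments have lengths $2N_e$ and whose rays have the directions $a_e$. If $U$ was chosen small and $L$ large, then $\Gamma'/L$ is as close to $\Gamma$ as we wish. Edges of $\Gamma$ without a common vertex are at positive distance, since the rays have distinct directions. We may therefore assume that the angles of $\Gamma'$ are greater than $\pi/3$, and that its edges without a common vertex are at distance greater than $2$.

On each edge of $\Gamma'$, consider the unit spheres centered at distances $0,2,4,\dots$ from its initial vertex. Two centers on different edges, at distances $2i,2j\geq2$ from a common vertex, are at distance greater than $2\sqrt{i^2+j^2-ij}\geq2$. So the spheres are pairwise disjoint, except that consecutive spheres on an edge are tangent. By Propositions \ref{prop:delaunay} and \ref{prop:solution}, on compact sets the hypersurfaces converge to the union of these spheres. Each neck shrinks to its own point of tangency, and away from these points the convergence is $C^1$ with multiplicity one.

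Suppose that each hypersurface of the sequence has a double point $y_\varepsilon$. Passing to a subsequence, there are three cases.
\begin{itemize}
\item[(a)] $y_\varepsilon$ converges to a point which is not a point of tangency. This contradicts the $C^1$ convergence with multiplicity one.
\item[(b)] $y_\varepsilon$ converges to a point of tangency. Then both preimages eventually lie in the exact part of the same cylinder.
\item[(c)] $y_\varepsilon\to\infty$. The ends stay within a bounded distance of rays with distinct directions. So again both preimages eventually lie in the exact part of the same cylinder.
\end{itemize}
By \eqref{eq:xi}, the last two cases contradict the injectivity in Proposition \ref{prop:expansion}. Thus the proper immersion is injective for all small $\varepsilon$, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

By Theorem \ref{thm:1}, the existence statements reduce to finding networks. We call a network \emph{simple} if it lies in a plane and each vertex has exactly three edges, whose directions positively span that plane. Three such directions are pairwise linearly independent, and satisfy a linear relation with positive coefficients.

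\begin{proposition}\label{prop:simple}
Every simple network is nondegenerate.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:balance} has a nonzero real solution which vanishes on the rays. Consider the segments on which it does not vanish, and let $v$ be an extreme point of their convex hull. Then $v$ is a vertex, and the directions of these segments at $v$ lie in an open half-plane. So there are one or two of them, and they are linearly independent. This contradicts \eqref{eq:balance} at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Four ends.} Fix a small $\sigma>0$. Join consecutively the points
\[
\left(j,\ 1+\sigma(j-g/2)^2\right),\qquad j=-1,0,\dots,g+1,
\]
and prolong the first and last segments to rays. This gives a convex polygonal line with vertices at $j=0,\dots,g$, whose slope increases by $2\sigma$ at each vertex. Add its reflection in the horizontal axis, and the $g+1$ vertical segments joining corresponding vertices. We obtain a simple network of genus $g$, with four rays in distinct directions.

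Give the vertical segments the weight $2\sigma$. Give each of the other edges the weight for which $w_ea_e$ has horizontal component $\pm1$. Then \eqref{eq:balance} holds. All angles are close to $\pi/2$ or $\pi$, so Theorem \ref{thm:1} gives an embedding of $M_{g,4}$.

\emph{More than four ends.} Choose a point on the upper right ray, and replace the part beyond it by two rays. The first points to the right, with a slightly smaller positive slope. The second has direction proportional to $(d,1)$, with $d>0$ small. The three directions at the new vertex positively span the plane, so the weight of the old edge determines positive weights of the two new rays.

Repeat this operation on the first of the new rays, $m-4$ times in all, with increasing small values of $d$. The edges do not cross, the rays have distinct directions, and all angles remain close to $\pi/2$ or $\pi$. The network is still simple and balanced, and Theorem \ref{thm:1} gives an embedding of $M_{g,m}$.

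\emph{Three ends.} Three coplanar rays from a point, with equal angles and weights, give an embedding of $M_{0,3}$. To increase the genus, take a vertex $v$ of a balanced simple network, with directions $a_i$ and weights $w_i$, $i=1,2,3$. For small $h>0$ let $v_i=v+ha_i$. Replace the three segments $[v,v_i]$ by the sides of the triangle $v_1v_2v_3$, and give the side $[v_i,v_j]$ the weight
\[
\frac{w_iw_j|a_j-a_i|}{w_1+w_2+w_3}.
\]
The two sides at $v_i$ contribute $w_i\sum_jw_j(a_j-a_i)/\sum_jw_j=-w_ia_i$ to \eqref{eq:balance}. Hence the new network is balanced and simple, and its genus is larger by one. By induction, Theorem \ref{thm:1} gives an immersion of $M_{g,3}$ for every $g$. This proves (i).

For (ii), suppose first that $\sum w_ja_j=0$ with $w_j>0$. The rays from the origin in the directions $a_j$ form a balanced network. It is nondegenerate because it has no segments, so Theorem \ref{thm:1} applies.

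Conversely, suppose that a hypersurface with $H_k=1$ has Delaunay ends with directions $a_j$ and parameters $\tau_j>0$. We first check that the ends are coherently oriented. Let $\mathcal C$ be the connected component of $\{\sigma_k>0\}$ containing the identity, which is the set where $\sigma_1,\dots,\sigma_k>0$. The shape operator of $D_\tau$, for the outward normal, lies in $\mathcal C$. Indeed, $\sigma_k>0$ everywhere, and $\lambda_1\geq0$ and $\lambda_2>0$ where $r$ is maximal. Orient our hypersurface by the outward normal of one end. Since it is connected and $\sigma_k$ does not vanish, we have $A\in\mathcal C$ everywhere. Then $\sigma_1>0$, so the normal is outward on every end.

Now apply \eqref{eq:stokes} to the compact domain bounded by one parallel on each end, and let the parallels go to infinity. By \eqref{eq:fluxD}, we obtain $\sum\tau_ja_j=0$.
\end{proof}

\end{document}
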